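# A homotopical Dold–Kan correspondence for directed complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** — A directed complex is a chain complex with a submonoid of "positive" chains in each degree. Gagna proved that Steiner's augmented directed complexes, once localised, form the homotopy category of spaces. We lift this equivalence to a Quillen equivalence, by constructing a Thomason model structure on all augmented directed complexes. One barycentric subdivision is necessary and sufficient, and no model structure with the same weak equivalences is left proper. We also prove that directed complexes without augmentation are Quillen equivalent to simplicial commutative monoids, and that the same holds for semimodules over any additively cancellative semiring. Both results rest on one theorem: the positive part of the Dold–Kan functor takes double mapping cylinders to two-sided bar constructions.

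**Keywords.** — augmented directed complexes, bar construction, Dold–Kan correspondence, semimodules, symmetric products, Thomason model structure.

## Introduction

### Directed complexes and homotopy types

In 2004, Steiner [St] introduced a linear counterpart of strict $\omega$-categories. An *augmented directed complex* is an augmented chain complex of abelian groups $K$, together with arbitrary submonoids $K_k^+\subset K_k$. We write $\mathsf{ADC}$ for the category of these objects. Normalised chains define a functor $c:\mathsf{sSet}\to\mathsf{ADC}$. Its right adjoint $N$, the *Steiner nerve*, factors as
$$\mathsf{ADC}\xrightarrow{\ \nu\ }\omega\text{-}\mathsf{Cat}\xrightarrow{\ N_\omega\ }\mathsf{sSet},$$
where $\nu$ is Steiner's functor and $N_\omega$ is the Street nerve. A morphism is a *Thomason equivalence* when its nerve is a weak equivalence.

Ara and Maltsiniotis [AM2] conjectured that these three categories have the same homotopy category, and Gagna [Ga] proved it. For strict higher categories they also conjectured a Quillen equivalence, extending the theorem of Thomason [Th] for categories and their own [AM1] for $2$-categories. That conjecture is proved in the recent preprint [OAI].

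This leaves the corresponding question for $\mathsf{ADC}$: does Gagna's equivalence come from a model structure? The question is not stated as a conjecture in [AM2], and we know of no earlier answer.

**Theorem A.** *The category $\mathsf{ADC}$ has a right proper combinatorial model structure whose weak equivalences are the Thomason equivalences, and whose fibrations are the morphisms that $\operatorname{Ex}N$ sends to Kan fibrations. The adjunction*
$$c\operatorname{Sd}:\mathsf{sSet}\rightleftarrows\mathsf{ADC}:\operatorname{Ex}N$$
*is a Quillen equivalence.*

This is not a formal consequence of the $\omega$-categorical theorem, since $\nu$ does not even preserve sums. In [Th], [AM1] and [OAI], the nerve takes cell attachments to homotopy pushouts of simplicial sets. That property fails in $\mathsf{ADC}$, where no left proper model structure has the Thomason equivalences as its weak equivalences (Proposition 4.5).

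### Simplicial semimodules

The failure comes from the fact that chains can be added. To keep track of this addition, we drop the augmentation. Every directed complex $K$ then defines a simplicial commutative monoid $\Gamma K$, the positive part of its Dold–Kan simplicial group.

The monoids $\Gamma K$ are degreewise cancellative, so $\Gamma$ is not an equivalence of categories. We show that it is one up to homotopy. The proof allows coefficients. Let $\Lambda$ be a subsemiring of a ring $R$, and let $\mathsf{DC}_\Lambda$ be the category of complexes of $R$-modules with a $\Lambda$-subsemimodule of positive chains in each degree.

**Theorem B.** *The category $\mathsf{DC}_\Lambda$ has a proper combinatorial model structure whose weak equivalences are created by $\Gamma$, and for which $\operatorname{Ex}\Gamma$ is a right Quillen equivalence to simplicial $\Lambda$-semimodules.*

For $\mathbb N\subset\mathbb Z$, this describes the homotopy theory of simplicial commutative monoids by chain complexes. For $\mathbb R_{\geq0}\subset\mathbb R$, the models are complexes of real vector spaces with a convex cone in each degree.

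### Cylinders and bar constructions

We deduce both theorems from the following statement, which has no freeness or finiteness hypothesis.

**Theorem C.** *For every diagram $K\leftarrow P\to L$ of directed complexes, the Alexander–Whitney map induces a weak equivalence*
$$B(\Gamma K,\Gamma P,\Gamma L)\longrightarrow\Gamma\operatorname{Cyl}(K\leftarrow P\to L)$$
*from the two-sided bar construction to the image under $\Gamma$ of the double mapping cylinder.*

Both sides are nerve functors on the category of spans. It is therefore enough to compare them on the objects that represent their simplices, and there we have explicit homotopies.

Theorem C also gives a result of Dold–Thom type: if $X$ is an ordered simplicial complex, then $\Gamma cX$ is weakly equivalent to the disjoint union of the symmetric powers of $X$ (Corollary 3.9). For the first power, this is a conjecture of [AM2], proved there for nerves of posets. That special case should also be accessible through Campion's pasting theorem [Ca], and we claim no priority for it.

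### Related theorems of Dold–Kan type

Homotopical versions of the Dold–Kan theorem [Do, Ka2] were obtained by Hubert [Hu], who keeps abelian groups and replaces $\Delta$ by other test categories. Here $\Delta$ is kept and additive inverses are dropped. Patchkoria [Pa] studies complexes of semimodules with two differentials, and Heine [He] studies homology and a Dold–Thom theorem for weak higher categories. We use neither theory. Gagna's theorem also covers complexes of bounded dimension, which we do not treat.

### Plan of the paper

Section 1 introduces directed complexes and their homotopies. Section 2 proves Theorem C. In Section 3 we apply it to cones, and hence to subdivided cells. Section 4 constructs the model structures and proves Theorems B and A.

### Notations

We write $\Delta_n$ for the standard simplex and $\star$ for the join. A morphism of simplicial monoids or semimodules is a weak equivalence if its underlying simplicial map is one. We use the following classical facts, for which see [Ka1] and [GJ].

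- **(S1)** A map of bisimplicial sets which is a weak equivalence for each fixed value of one index induces a weak equivalence of diagonals.
- **(S2)** Weak equivalences are stable under sums, finite products, retracts and filtered colimits.
- **(S3)** The adjunction $\operatorname{Sd}\dashv\operatorname{Ex}$ is a Quillen equivalence, and $\operatorname{Ex}$ preserves filtered colimits. The last vertex map $\ell:\operatorname{Sd}X\to X$ and its transpose $\beta:X\to\operatorname{Ex}X$ are natural weak equivalences. Hence so is the unit $X\to\operatorname{Ex}\operatorname{Sd}X$.

## 1. Directed complexes

**1.1.** A *directed complex* is a chain complex of abelian groups $K$, in degrees $\geq0$, with a submonoid $K_k^+\subset K_k$ for each $k$. The differential need not preserve positive chains. Morphisms are the chain maps which do preserve them. The resulting category $\mathsf{DC}$ is the category of models of a finitary Horn theory, so it is locally finitely presentable.

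Limits and colimits are computed on underlying complexes. In a colimit, the positive chains are the sums of images of positive chains. Finite sums and finite products coincide, and we denote them by $\oplus$.

**1.2.** For a simplicial set $X$, let $cX$ be its normalised chain complex, whose positive chains are the sums of simplices. We write the basis elements of $c\Delta_n$ as increasing tuples $(v_0,\dots,v_k)$. A tuple with a repetition stands for $0$.

The functor $c$ preserves colimits, and its right adjoint is given by
$$(\Gamma K)_n=\operatorname{Hom}_{\mathsf{DC}}(c\Delta_n,K).$$
Addition makes $\Gamma K$ a simplicial commutative monoid. The functor $\Gamma$ preserves limits, so $\Gamma(K\oplus L)=\Gamma K\times\Gamma L$. It also preserves filtered colimits, because $c\Delta_n$ has a finite basis.

If every chain is positive, $\Gamma K$ is the usual Dold–Kan simplicial group. If $K$ is concentrated in degree $0$, then $\Gamma K$ is constant with value $K_0^+$.

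**1.3.** Let $\mathbb Z^\sharp$ be $\mathbb Z$ in degree $0$, with every element positive. Then $\mathsf{ADC}=\mathsf{DC}/\mathbb Z^\sharp$. This category is locally presentable, and its colimits are computed in $\mathsf{DC}$.

An augmentation of $K$ induces a map from $\Gamma K$ to the discrete simplicial set $\mathbb Z$. We obtain a natural decomposition
$$\Gamma K=\coprod_{j\in\mathbb Z}\Gamma_jK,\qquad\text{with }NK=\Gamma_1K.$$
In particular, a morphism of $\mathsf{ADC}$ which $\Gamma$ sends to a weak equivalence is a Thomason equivalence.

**1.4.** In a tensor product of directed complexes, the positive chains are the sums of tensors of positive chains. Put $I=c\Delta_1$, with basis $e_0,e_1,\iota$ and $d\iota=e_1-e_0$.

Let $a,b:K\to L$ be two morphisms. A *homotopy* $h:a\Rightarrow b$ is a family of additive maps $h:K_k\to L_{k+1}$, preserving positive chains, such that
$$dh-hd=(-1)^k(b-a)\quad\text{on }K_k.$$
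Equivalently, it is a morphism $K\otimes I\to L$ which restricts to $a$ and $b$. These are the antihomotopies of [AM4, Appendix B]. Homotopies compose by addition, but they cannot be reversed in general.

We call $i:K'\to K$ a *deformation retract* if it has a retraction $r$, together with a homotopy $1\Rightarrow ir$ or $ir\Rightarrow1$.

**1.5.** The Alexander–Whitney diagonal $\mathrm{AW}:c\Delta_n\to c\Delta_n\otimes c\Delta_n$ preserves positive chains and is natural in $\Delta_n$. For $y\in(\Gamma K)_n$ and $\alpha:\Delta_n\to\Delta_1$, put $y\cdot\alpha=(y\otimes c\alpha)\circ\mathrm{AW}$. On $\sigma=(v_0,\dots,v_k)$, this reads
$$(y\cdot\alpha)(\sigma)=y(\sigma)\otimes e_{\alpha(v_k)}+\big(\alpha(v_k)-\alpha(v_{k-1})\big)\,y(v_0,\dots,v_{k-1})\otimes\iota,\tag{1}$$
where the second term is absent for $k=0$. We obtain a natural simplicial map
$$\Gamma K\times\Delta_1\to\Gamma(K\otimes I).$$
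It is additive in $y$, and it restricts to the two evident inclusions at the ends.

Consequently, $\Gamma$ takes homotopies to simplicial homotopies, and deformation retracts to weak equivalences. This use of the Alexander–Whitney map comes from [AM3].

The next lemma is, up to duality, the existence of the two contractions of [AM2, §6]. We prove it with our signs. Let $p_v$ be the endomorphism of $c\Delta_n$ induced by the constant map with value $v$.

**Lemma 1.6** (Ara–Maltsiniotis). *On $c\Delta_n$ there is a homotopy $1\Rightarrow p_n$ vanishing on the vertex $n$, and a homotopy $p_0\Rightarrow1$ vanishing on the vertex $0$.*

*Proof.* The first is $h(v_0,\dots,v_k)=(v_0,\dots,v_k,n)$. Indeed, $dh-hd$ sends $\sigma$ to $(-1)^{k+1}\sigma$ if $k\geq1$, and to $(n)-\sigma$ if $k=0$.

For the second, let $t_m$ be induced by $i\mapsto\min(i,m)$, so that $t_0=p_0$ and $t_n=1$. For $1\leq m\leq n$, define $h_m$ on $c\Delta_m$ by
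$$h_m(v_0,\dots,v_k)=\begin{cases}(v_0,\dots,v_{k-1},m-1,m)&\text{if }v_k=m,\\0&\text{otherwise.}\end{cases}$$
We check that $(dh_m-h_md)\sigma=(-1)^k(\sigma-t_{m-1}\sigma)$ for each basis element $\sigma$ of degree $k$ of $c\Delta_m$.

- If $m$ does not occur in $\sigma$, both sides vanish.
- Suppose $\sigma=(\tau,m)$, where the possibly empty tuple $\tau$ does not contain $m-1$. The terms of $dh_m\sigma$ obtained by deleting an entry of $\tau$ add up to $h_md\sigma$. The remaining terms are $(-1)^k\big((\tau,m)-(\tau,m-1)\big)$.
- Suppose $\sigma=(\tau,m-1,m)$. Then $h_m\sigma=0$, $t_{m-1}\sigma=0$ and $h_md\sigma=(-1)^{k-1}\sigma$.

Thus $h_mt_m$ is a homotopy $t_{m-1}\Rightarrow t_m$, and $\sum_mh_mt_m$ is the required homotopy. ∎

## 2. The cylinder theorem

**2.1.** Let $S=(K\xleftarrow{f}P\xrightarrow{g}L)$ be a span of directed complexes. Its *double mapping cylinder* $\operatorname{Cyl}S$ is the colimit of
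$$K\xleftarrow{f}P\xrightarrow{-\otimes e_0}P\otimes I\xleftarrow{-\otimes e_1}P\xrightarrow{g}L.$$
Explicitly, $(\operatorname{Cyl}S)_k=K_k\oplus P_{k-1}\oplus L_k$, with $P_{-1}=0$. A chain is positive when its three components are, and
$$d(x,z,x')=\big(dx+(-1)^kfz,\ dz,\ dx'-(-1)^kgz\big).\tag{2}$$

**2.2.** For a simplicial commutative monoid $A$ and a simplicial set $X$, put $(A\otimes X)_n=\bigoplus_{X_n}A_n$. The functor $A\otimes-$ preserves simplicial homotopies.

The *two-sided bar construction* $B(M,A,M')$ of a span $M\leftarrow A\to M'$ of simplicial commutative monoids is the colimit of
$$M\leftarrow A\to A\otimes\Delta_1\leftarrow A\to M'.$$
Since $\Delta_1$ has $n$ non-constant $n$-simplices, we have
$$B(M,A,M')_n=M_n\times(A_n)^n\times M'_n.$$
This is the diagonal of the bisimplicial set
$$(p,q)\longmapsto B(M_p,A_p,M_p')_q=M_p\times(A_p)^q\times M'_p.$$
By (S1) and (S2), the functor $B$ takes termwise weak equivalences of spans to weak equivalences.

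**2.3.** By additivity, the map of 1.5 extends to a homomorphism $\Gamma P\otimes\Delta_1\to\Gamma(P\otimes I)$. It therefore induces a homomorphism
$$\theta_S:B(\Gamma K,\Gamma P,\Gamma L)\longrightarrow\Gamma\operatorname{Cyl}S,$$
natural in $S$. We say that $S$ is *good* if $\theta_S$ is a weak equivalence. Our aim is to show that every span is good.

We first reduce to a countable family of spans. The argument is a form of acyclic models [EM]. The technique of comparing two nerves through the full subcategory spanned by both families of objects belongs to the theory of test categories; see [AM5] and [Hu, §3.4].

**Lemma 2.4.** *Let $\theta:F\to G$ be a natural transformation between functors $\mathcal S\to\mathsf{sSet}$. Suppose that for each $n$ there are natural isomorphisms $F_n\cong\operatorname{Hom}(V_n,-)$ and $G_n\cong\operatorname{Hom}(U_n,-)$. If $\theta$ is a weak equivalence at every $U_n$ and every $V_n$, then it is a weak equivalence at every object.*

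*Proof.* Let $\mathcal T$ be the full subcategory on the $U_n$ and the $V_n$. For $H\in\{F,G\}$ and $S\in\mathcal S$, consider the bisimplicial set
$$\widetilde H(S)_{p,q}=\coprod_{T_0\to\cdots\to T_p\to S}H(T_0)_q,\qquad T_i\in\mathcal T,$$
with its augmentation to $H(S)_q$.

Fix $q$, and let $W\in\mathcal T$ represent $H_q$. Then $\widetilde H(S)_{\bullet,q}$ is the nerve of the category of diagrams $W\to T\to S$ with $T\in\mathcal T$. This category is the disjoint union, over $u\in\operatorname{Hom}(W,S)$, of the categories of factorisations of $u$. Each of them has the initial object $W=W\to S$. By (S1), the map $\operatorname{diag}\widetilde H(S)\to H(S)$ is a weak equivalence.

For fixed $p$, the map $\widetilde F(S)_{p,\bullet}\to\widetilde G(S)_{p,\bullet}$ is a sum of weak equivalences. We conclude by (S1) and two-out-of-three. ∎

**2.5.** We call a span *elementary* if it has the form $A\oplus P\leftarrow P\to P\oplus A'$, both maps being the canonical inclusions.

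**Lemma 2.6.** *Elementary spans are good.*

*Proof.* The cylinder is $A\oplus(P\otimes I)\oplus A'$, and the bar construction is $\Gamma A\times(\Gamma P\otimes\Delta_1)\times\Gamma A'$. It therefore suffices to treat the map $\Gamma P\otimes\Delta_1\to\Gamma(P\otimes I)$. This map commutes with the inclusions of $\Gamma P$ at the end $1$, so we show that these two inclusions are weak equivalences.

The inclusion $\Gamma P\to\Gamma P\otimes\Delta_1$ is a simplicial homotopy equivalence by 2.2. The inclusion $-\otimes e_1:P\to P\otimes I$ is a deformation retract. The retraction is the projection, and the homotopy $1\Rightarrow ir$ sends $p\otimes e_0$ to $p\otimes\iota$ and vanishes on the other two summands. We conclude by 1.5. ∎

**Lemma 2.7.** *Let $S'=(K'\leftarrow P\to L)$ be a span, and let $i:K'\to K$ be a deformation retract whose homotopy vanishes on the image of $P$. Let $S=(K\leftarrow P\to L)$ be the resulting span. Then $S$ is good if and only if $S'$ is. The same holds for a change of the right-hand term.*

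*Proof.* The map of bar constructions is a weak equivalence by 1.5 and 2.2. On $\operatorname{Cyl}S$, extend the retraction by the identity on the other two summands, and extend the homotopy by zero. Since the homotopy vanishes on the image of $P$, formula (2) shows that these data make $\operatorname{Cyl}S'\to\operatorname{Cyl}S$ a deformation retract. We conclude by naturality of $\theta$. The argument for the right-hand term is identical. ∎

**2.8.** Fix $n$ and put $D=c\Delta_n$. The functor $S\mapsto B(\Gamma K,\Gamma P,\Gamma L)_n$ is represented by the elementary span
$$V_n=\big(D\oplus D^{\oplus n}\leftarrow D^{\oplus n}\to D^{\oplus n}\oplus D\big).$$

We now represent $S\mapsto(\Gamma\operatorname{Cyl}S)_n$. By (2), a morphism $D\to\operatorname{Cyl}S$ consists of additive maps
$$x:D_k\to K_k,\qquad z:D_k\to P_{k-1},\qquad x':D_k\to L_k$$
which preserve positive chains and satisfy, for $\sigma\in D_k$,
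$$dz(\sigma)=z(d\sigma),\qquad dx(\sigma)=x(d\sigma)-(-1)^kfz(\sigma),\qquad dx'(\sigma)=x'(d\sigma)+(-1)^kgz(\sigma).$$

Let $Q$ be the directed complex in which $Q_{k-1}$, for $k\geq1$, is a copy of $D_k$ with its positive chains. We write $z_\sigma$ for the copy of $\sigma$. We set $z_\sigma=0$ for $\sigma\in D_0$, and $dz_\sigma=z_{d\sigma}$.

For $\varepsilon=\pm1$, put $E(\varepsilon)_k=D_k\oplus Q_k$, with componentwise positivity. We write $x_\sigma$ for the elements of the first summand. The differential extends that of $Q$ by
$$dx_\sigma=x_{d\sigma}+\varepsilon(-1)^kz_\sigma\qquad(\sigma\in D_k).$$
Its square is zero, because the two terms in $z_{d\sigma}$ have opposite signs. The three equations above say exactly that $S\mapsto(\Gamma\operatorname{Cyl}S)_n$ is represented by the span of inclusions
$$U_n=\big(E(-1)\leftarrow Q\to E(1)\big).$$

**Lemma 2.9.** *The inclusions $\mathbb Zx_{(n)}\oplus Q\to E(-1)$ and $Q\oplus\mathbb Zx_{(0)}\to E(1)$ are deformation retracts, with homotopies vanishing on $Q$.*

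*Proof.* Let $h:a\Rightarrow b$ be a homotopy between endomorphisms of $D$. Define $H$ on $E(\varepsilon)$ by $Hx_\sigma=x_{h\sigma}$ and $Hz_\sigma=0$. Then $H$ preserves positive chains, $dH-Hd$ vanishes on $Q$, and for $\sigma\in D_k$ we have
$$(dH-Hd)x_\sigma=x_{(dh-hd)\sigma}+\varepsilon(-1)^{k+1}z_{h\sigma}=(-1)^k\big(x_{b\sigma}-x_{a\sigma}-\varepsilon z_{h\sigma}\big).\tag{3}$$

We use the homotopies of Lemma 1.6. If $\varepsilon=-1$, take $h:1\Rightarrow p_n$ and $v=n$. If $\varepsilon=1$, take $h:p_0\Rightarrow1$ and $v=0$. In both cases, put
$$r(x_\sigma)=x_{p_v\sigma}+z_{h\sigma},\qquad r(z_\sigma)=z_\sigma.$$
Formula (3) becomes
$$dH-Hd=(-1)^k\varepsilon\,(1-r)\quad\text{in degree }k.$$
This shows first that $r$ is a chain map. It preserves positive chains, so $H$ is a homotopy $1\Rightarrow r$ if $\varepsilon=-1$, and a homotopy $r\Rightarrow1$ if $\varepsilon=1$. Finally, $r$ takes values in $\mathbb Zx_{(v)}\oplus Q$, and it is the identity there because $h$ vanishes on the vertex $v$. ∎

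**Theorem 2.10.** *For every span $S$ of directed complexes, $\theta_S$ is a weak equivalence.*

*Proof.* The spans $V_n$ are good by Lemma 2.6. By Lemma 2.9 and two applications of Lemma 2.7, the span $U_n$ is good as soon as
$$\mathbb Zx_{(n)}\oplus Q\leftarrow Q\to Q\oplus\mathbb Zx_{(0)}$$
is good, and this span is elementary. Lemma 2.4, applied to the category of spans, ends the proof. ∎

## 3. Attaching cones

*From here to Theorem 4.3, we fix a ring $R$ and a subsemiring $\Lambda\subset R$. Every additively cancellative semiring arises in this way.*

**3.1.** An object of $\mathsf{DC}_\Lambda$ is a complex of left $R$-modules $K$, in degrees $\geq0$, with $\Lambda$-subsemimodules $K_k^+\subset K_k$. Morphisms are the $R$-linear chain maps preserving positive chains. For $\mathbb N\subset\mathbb Z$, we recover $\mathsf{DC}$.

This category is locally finitely presentable, and the forgetful functor to $\mathsf{DC}$ preserves limits and colimits. For $K$ in $\mathsf{DC}_\Lambda$, the monoid $\Gamma K$ is a simplicial $\Lambda$-semimodule. For a span $S$ in $\mathsf{DC}_\Lambda$, the map $\theta_S$ is $\Lambda$-linear by (1).

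The left adjoint of $\Gamma:\mathsf{DC}_\Lambda\to\mathsf{sSet}$ is $c_\Lambda X=R\otimes cX$, whose positive chains are the $\Lambda$-linear combinations of simplices. Let $\Lambda[X]$ be the free simplicial semimodule on $X$. The unit extends to a linear map
$$\eta_X:\Lambda[X]\to\Gamma c_\Lambda X.$$

**Proposition 3.2** (Quillen). *Simplicial $\Lambda$-semimodules form a model category whose weak equivalences and fibrations are those of the underlying simplicial sets. It is generated by the images under $\Lambda[-]$ of the boundary and horn inclusions. In particular, $\Lambda[-]$ preserves weak equivalences.*

*Proof.* See [Qu, II.4, Theorem 4]. The last assertion follows from Ken Brown's lemma. ∎

**3.3.** We call a commutative square of simplicial semimodules
$$\begin{array}{ccc}A&\to&A'\\\downarrow&&\downarrow\\M&\to&M'\end{array}$$
*homotopy cocartesian* if the composite $B(M,A,A')\to M\amalg_AA'\to M'$ is a weak equivalence. The first map is induced by $\Delta_1\to\Delta_0$. By 2.2, this property is invariant under termwise weak equivalences of squares.

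We say that $A\to A'$ is *degreewise split* if each $A_p\to A'_p$ is isomorphic to a canonical inclusion $A_p\to A_p\oplus F_p$. This holds for $\Lambda[X]\to\Lambda[Y]$ whenever $X\to Y$ is a monomorphism.

**Lemma 3.4.** *If $A\to A'$ is degreewise split, then $B(M,A,A')\to M\amalg_AA'$ is a weak equivalence. Hence a termwise weak equivalence between two such spans induces a weak equivalence of pushouts.*

*Proof.* By (S1), it suffices to treat, for each $p$, the map
$$B(M_p,A_p,A_p)\times F_p\to M_p\times F_p.$$
Now $B(M_p,A_p,A_p)=M_p\amalg_{A_p}(A_p\otimes\Delta_1)$. This deformation retracts onto $M_p$, by means of $\min:\Delta_1\times\Delta_1\to\Delta_1$. The second assertion follows from 2.2. ∎

**Definition 3.5.** A monomorphism of simplicial sets $X\to Y$ is *exact* if, for every morphism $c_\Lambda X\to K$ in $\mathsf{DC}_\Lambda$, the canonical map
$$\kappa:\Gamma K\amalg_{\Lambda[X]}\Lambda[Y]\longrightarrow\Gamma\big(K\amalg_{c_\Lambda X}c_\Lambda Y\big)$$
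is a weak equivalence.

Taking $K=0$ shows that if $\varnothing\to Y$ is exact, then $\eta_Y$ is a weak equivalence.

**Lemma 3.6.** *Exact monomorphisms are stable under pushouts and transfinite compositions.*

*Proof.* Every map $\kappa$ for a pushout of $X\to Y$ is also a map $\kappa$ for $X\to Y$.

Given exact maps $X\to Y\to Z$, put $K'=K\amalg_{c_\Lambda X}c_\Lambda Y$. The map $\kappa$ for the composite factors as
$$\big(\Gamma K\amalg_{\Lambda[X]}\Lambda[Y]\big)\amalg_{\Lambda[Y]}\Lambda[Z]\to\Gamma K'\amalg_{\Lambda[Y]}\Lambda[Z]\to\Gamma\big(K'\amalg_{c_\Lambda Y}c_\Lambda Z\big).$$
The first arrow is a weak equivalence by Lemma 3.4, and the second by hypothesis. At limit ordinals, we use (S2) and the fact that $\Gamma$ preserves filtered colimits. ∎

**Proposition 3.7.** *If $\eta_X$ is a weak equivalence, then the inclusion $X\to X\star\Delta_0$ is exact.*

*Proof.* Let $t$ be the cone point. A simplex $z$ of $X$ is non-degenerate if and only if $z\star t$ is. Comparing differentials with (2), we find that $z\otimes\iota\mapsto z\star t$ gives an isomorphism
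$$\operatorname{Cyl}(c_\Lambda X\xleftarrow{=}c_\Lambda X\to c_\Lambda\Delta_0)\cong c_\Lambda(X\star\Delta_0).$$
Given $c_\Lambda X\to K$, the pushout $K'=K\amalg_{c_\Lambda X}c_\Lambda(X\star\Delta_0)$ is therefore the cylinder of $K\leftarrow c_\Lambda X\to c_\Lambda\Delta_0$.

Put $CX=(X\times\Delta_1)\amalg_{X\times\{1\}}\Delta_0$. Since $\Lambda[X]\otimes\Delta_1=\Lambda[X\times\Delta_1]$ and $\Gamma c_\Lambda\Delta_0=\Lambda$, we have a linear map
$$\Theta:\ \Gamma K\amalg_{\Lambda[X]}\Lambda[CX]=B(\Gamma K,\Lambda[X],\Lambda)\to B(\Gamma K,\Gamma c_\Lambda X,\Lambda)\xrightarrow{\theta}\Gamma K'.$$
It is a weak equivalence by the hypothesis, 2.2 and Theorem 2.10.

Let $q:CX\to X\star\Delta_0$ be the usual comparison map. It sends $(x,\alpha)$ to the simplex obtained from $x$ by replacing each vertex at which $\alpha=1$ by $t$. It is a map under $X$ between contractible simplicial sets. By Proposition 3.2 and Lemma 3.4, it induces a weak equivalence
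$$q_*:\Gamma K\amalg_{\Lambda[X]}\Lambda[CX]\to\Gamma K\amalg_{\Lambda[X]}\Lambda[X\star\Delta_0].$$

It remains to check that $\Theta=\kappa q_*$. The two maps agree on $\Gamma K$ and on the cone point. For an $n$-simplex $(x,\alpha)$ of $X\times\Delta_1$, evaluate (1) on $\sigma=(v_0,\dots,v_k)$, and take the image in $c_\Lambda(X\star\Delta_0)$. We obtain:

- $x(\sigma)$, if $\alpha(v_k)=0$;
- $t$, if $k=0$ and $\alpha(v_0)=1$;
- $x(v_0,\dots,v_{k-1})\star t$, if $\alpha(v_{k-1})=0$ and $\alpha(v_k)=1$;
- $0$, if $\alpha(v_{k-1})=1$.

In each case this is the class of the $\sigma$-face of $q(x,\alpha)$, which is degenerate in the last case. Hence $\Theta=\kappa q_*$, and $\kappa$ is a weak equivalence. ∎

**Theorem 3.8.** *For every monomorphism $X\to Y$, the map $\operatorname{Sd}X\to\operatorname{Sd}Y$ is exact. In particular, $\eta_{\operatorname{Sd}Y}$ is a weak equivalence for every simplicial set $Y$.*

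*Proof.* The functor $\operatorname{Sd}$ preserves colimits. By Lemma 3.6, it suffices to treat the inclusions
$$\operatorname{Sd}\partial\Delta_n\to\operatorname{Sd}\Delta_n=(\operatorname{Sd}\partial\Delta_n)\star\Delta_0.$$
We argue by induction on $n$. The simplicial set $\partial\Delta_n$ is built from cells of dimension less than $n$. So $\varnothing\to\operatorname{Sd}\partial\Delta_n$ is exact, by the induction hypothesis and Lemma 3.6. Proposition 3.7 then applies. ∎

**Corollary 3.9.** *Let $X$ be a simplicial subset of the nerve of a poset. Then $\eta_X$ is a weak equivalence. In particular, for $\mathbb N\subset\mathbb Z$, we have weak equivalences*
$$X^j/\mathfrak S_j\to\Gamma_j\,cX\quad(j\geq0)\qquad\text{and}\qquad X\to NcX.$$

*Proof.* By passing to a filtered colimit, we may assume that $X$ has finitely many vertices. We show by induction on their number that $\varnothing\to X$ is exact.

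Let $t$ be a maximal vertex. Let $X'\subset X$ consist of the simplices avoiding $t$, and let $X''\subset X'$ consist of the simplices $z$ such that $(z,t)$ lies in $X$. Then
$$X=X'\amalg_{X''}(X''\star\Delta_0).$$
Both $X'$ and $X''$ have fewer vertices than $X$, so Proposition 3.7 and Lemma 3.6 apply. For the last assertion, $\eta_X$ carries the summand $X^j/\mathfrak S_j$ of $\mathbb N[X]$ to $\Gamma_j\,cX$. ∎

**Remark 3.10.** For such an $X$, Ara and Maltsiniotis [AM2, §9] identify $\nu cX$ with the image of $X$ under the left adjoint of the Street nerve. The equivalence $X\to NcX$ is thus their conjecture that the $\omega$-category associated with a simplicial complex has the homotopy type of that complex.

**Example 3.11.** Let $K$ have positive basis $x,t$ in degree $0$ and $a,b$ in degree $1$, with $da=t-x$ and $db=t-2x$. Its underlying complex is acyclic. It is obtained from $\mathbb Zx$ by attaching $c\operatorname{Sd}\Delta_1$ along $x$ and $2x$. By Theorem 3.8, $\pi_0\Gamma K$ is the two-element monoid $\langle x\mid x=2x\rangle$. So non-cancellative monoids do appear once we pass to homotopy.

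## 4. Model structures

**Proposition 4.1** (Kan). *Let $F:\mathsf{sSet}\rightleftarrows\mathcal C:G$ be an adjunction, with $\mathcal C$ locally presentable. Suppose that $G$ sends every transfinite composite of pushouts of images of horn inclusions to a weak equivalence. Then $\mathcal C$ has a right proper combinatorial model structure whose weak equivalences and fibrations are created by $G$. It is generated by the images of the boundary and horn inclusions.*

*Proof.* See [Hi, Theorem 11.3.2]. Right properness is inherited from $\mathsf{sSet}$, since $G$ preserves pullbacks. ∎

We also use the following criterion [Ho, Corollary 1.3.16]. A Quillen adjunction whose right adjoint creates weak equivalences is a Quillen equivalence as soon as its unit is a weak equivalence at every cofibrant object.

**Theorem 4.2.** *The category $\mathsf{DC}_\Lambda$ has a proper combinatorial model structure whose weak equivalences are created by $\Gamma$ and whose fibrations are created by $\operatorname{Ex}\Gamma$.*

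*Proof.* We apply Proposition 4.1 to $c_\Lambda\operatorname{Sd}\dashv\operatorname{Ex}\Gamma$. By (S3), the functors $\Gamma$ and $\operatorname{Ex}\Gamma$ create the same weak equivalences.

Let $K\to K'$ be a pushout of the image of a horn inclusion $X\to Y$. Its image under $\Gamma$ factors as
$$\Gamma K\to\Gamma K\amalg_{\Lambda[\operatorname{Sd}X]}\Lambda[\operatorname{Sd}Y]\xrightarrow{\kappa}\Gamma K'.$$
The first map is a trivial cofibration by Proposition 3.2. The second is a weak equivalence by Theorem 3.8. Since $\Gamma$ preserves filtered colimits, it also sends transfinite composites of such maps to weak equivalences. The model structure therefore exists.

For left properness, consider the morphisms $K\to K'$ such that $-\amalg_KK'$ preserves weak equivalences between objects under $K$. This class contains the generating cofibrations, by Theorem 3.8 and Lemma 3.4. It is stable under pushouts, retracts and, by (S2), transfinite compositions. It therefore contains every cofibration. ∎

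**Theorem 4.3.** *The functor $\operatorname{Ex}\Gamma$ is a right Quillen equivalence from $\mathsf{DC}_\Lambda$ to simplicial $\Lambda$-semimodules.*

*Proof.* Since $\operatorname{Ex}$ preserves products, it acts on simplicial semimodules, and $\beta$ is then linear. The functor $\operatorname{Ex}\Gamma$ preserves limits and filtered colimits between locally presentable categories, so it has a left adjoint $\Phi$. By uniqueness of adjoints, $\Phi\Lambda[X]\cong c_\Lambda\operatorname{Sd}X$.

The functor $\operatorname{Ex}\Gamma$ creates fibrations and weak equivalences. We must therefore show that the unit $u_M:M\to\operatorname{Ex}\Gamma\Phi M$ is a weak equivalence for cofibrant $M$. This holds for $M=0$, and the property is stable under retracts and filtered colimits. So it suffices to pass from $M$ to
$$M'=M\amalg_{\Lambda[X]}\Lambda[Y],$$
where $X\to Y$ is a monomorphism.

Put $K=\Phi M$ and $K'=\Phi M'=K\amalg_{c_\Lambda\operatorname{Sd}X}c_\Lambda\operatorname{Sd}Y$. Consider the squares
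$$(\mathrm a)\ \begin{array}{ccc}\Lambda[\operatorname{Sd}X]&\to&\Lambda[\operatorname{Sd}Y]\\\downarrow&&\downarrow\\\Gamma K&\to&\Gamma K'\end{array}\qquad\qquad(\mathrm b)\ \begin{array}{ccc}\Lambda[X]&\to&\Lambda[Y]\\\downarrow&&\downarrow\\\operatorname{Ex}\Gamma K&\to&\operatorname{Ex}\Gamma K'.\end{array}$$
Square (a) is homotopy cocartesian by Theorem 3.8 and Lemma 3.4. So is its image under $\operatorname{Ex}$, since $\beta$ is a weak equivalence.

Let $\gamma_X:\Lambda[X]\to\operatorname{Ex}\Lambda[\operatorname{Sd}X]$ be the linear extension of
$$X\to\operatorname{Ex}\operatorname{Sd}X\to\operatorname{Ex}\Lambda[\operatorname{Sd}X].$$
We have $\operatorname{Ex}\Lambda[\ell]\circ\gamma_X=\beta$, as both sides are linear and agree on $X$. Hence $\gamma_X$ is a weak equivalence. The maps $\gamma_X$ and $\gamma_Y$, with the identities on the bottom row, form a termwise weak equivalence from (b) to the image of (a) under $\operatorname{Ex}$. Thus (b) is homotopy cocartesian.

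Finally, $u_{M'}$ factors as
$$M\amalg_{\Lambda[X]}\Lambda[Y]\to\operatorname{Ex}\Gamma K\amalg_{\Lambda[X]}\Lambda[Y]\to\operatorname{Ex}\Gamma K'.$$
By Lemma 3.4, the first map is a weak equivalence because $u_M$ is one, and the second because (b) is homotopy cocartesian. ∎

This proves Theorem B. We now return to $\mathbb N\subset\mathbb Z$ and prove Theorem A.

**Theorem 4.4.** *The category $\mathsf{ADC}$ has a right proper combinatorial model structure whose weak equivalences are the Thomason equivalences and whose fibrations are created by $\operatorname{Ex}N$. The adjunction $c\operatorname{Sd}\dashv\operatorname{Ex}N$ is a Quillen equivalence.*

*Proof.* Let $f$ be a transfinite composite of pushouts of images of horn inclusions under $c\operatorname{Sd}$. Colimits in $\mathsf{ADC}$ are computed in $\mathsf{DC}$, so $\Gamma f$ is a weak equivalence by Theorem 4.2. By 1.3 and (S3), so are $Nf$ and $\operatorname{Ex}Nf$. Proposition 4.1 gives the model structure.

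The unit at a simplicial set $X$ is the composite
$$X\to\operatorname{Ex}\operatorname{Sd}X\to\operatorname{Ex}Nc\operatorname{Sd}X.$$
The first map is a weak equivalence by (S3). The second is the image under $\operatorname{Ex}$ of the part of $\eta_{\operatorname{Sd}X}$ lying over $1\in\mathbb Z$. It is a weak equivalence by Theorem 3.8. ∎

Neither the properness assertion nor the number of subdivisions can be improved.

**Proposition 4.5.** *Consider any model structure on $\mathsf{ADC}$ whose weak equivalences are the Thomason equivalences.*

1. *It is not left proper.*
2. *Some fibrant object has a nerve which is not a Kan complex. In particular, its fibrations are not created by $N$.*

*Proof.* (1) Let $T$ be $\mathbb Z$ in degree $0$, with $T_0^+=\mathbb N$ and zero augmentation. The nerves of $T$ and of the initial object $0$ are empty, so $0\to T$ is a weak equivalence. Let $Q$ be a cofibrant replacement of $c\Delta_0$. The pushout of $0\to T$ along the cofibration $0\to Q$ is $Q\to Q\oplus T$. Its nerve is the inclusion $NQ\to NQ\times\mathbb N$, which is not a weak equivalence since $NQ$ is non-empty.

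(2) Suppose that $NK$ is a Kan complex, and let $x$ be a vertex. The edges from $x$ to $x$ are the cycles $z\in K_1^+$. For two such cycles $z$ and $z'$, there is a $2$-simplex with edges $z$, $z'$ and $z+z'$, whose chain of degree $2$ is zero. The product in $\pi_1(NK,x)$ is therefore induced by addition, and this group is abelian. Now let $X$ be a wedge of two circles. By Theorem 4.4, the nerve of any fibrant replacement of $c\operatorname{Sd}X$ has the homotopy type of $X$, so it is not a Kan complex. ∎

We end with two consequences of Theorem 4.4.

**Corollary 4.6.** *The functor which sends an augmented directed complex to its underlying chain complex is left Quillen for the projective model structure. Its left derived functor computes the integral homology of the nerve.*

*Proof.* This functor preserves colimits between locally presentable categories, so it is a left adjoint. It sends the generating cofibrations to monomorphisms with free cokernel, and the generating trivial cofibrations to quasi-isomorphisms of this kind.

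The unit of $c\operatorname{Sd}\dashv\operatorname{Ex}N$ is always a weak equivalence. By the triangle identity, the counit $c\operatorname{Sd}\operatorname{Ex}NK\to K$ is therefore a cofibrant replacement. By (S3), the homology of its source is that of $NK$. ∎

The next statement is the only one that depends on [OAI]. We use its main theorem: $\omega\text{-}\mathsf{Cat}$ has a model structure whose weak equivalences and fibrations are created by $\operatorname{Ex}^2N_\omega$, and this functor is a right Quillen equivalence.

**Corollary 4.7.** *Steiner's adjunction $\lambda:\omega\text{-}\mathsf{Cat}\rightleftarrows\mathsf{ADC}:\nu$ is a Quillen equivalence between the two Thomason model structures.*

*Proof.* We have $N_\omega\nu\cong N$ by [AM2, Proposition 7.5]. Hence $\operatorname{Ex}^2N_\omega\circ\nu\cong\operatorname{Ex}\circ\operatorname{Ex}N$. The right-hand side is a right Quillen equivalence, by (S3) and Theorem 4.4. It follows that $\nu$ preserves fibrations and trivial fibrations. We conclude by two-out-of-three for Quillen equivalences. ∎
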